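\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\textsc{\Large An elementary approach to Yudovich theory\\ for density-dependent incompressible fluids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We give a short proof of Fanelli's stability and uniqueness theorems for Yudovich-type solutions of the density-dependent incompressible Euler equations in the plane. A mean value formula with an integrable kernel replaces Calder\'on--Zygmund theory, Sobolev embeddings and elliptic regularity. For uniqueness, we mollify both solutions at scale $\eps$ and apply the linear Gr\"onwall lemma, which bounds their squared distance by $C\eps^{1-Ct}$. This part does not use the geometric hypothesis of the original statement.
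\par}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q31 (primary); 76B03, 35A02 (secondary).}
\paragraph*{\small Keywords:}{\footnotesize non-homogeneous Euler equations; bounded vorticity; mean value formula; mollification; uniqueness.}

\section{Introduction}

The density $\rho$, velocity $u$ and pressure $\Pi$ of a non-homogeneous ideal fluid filling the plane obey the system
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho=0\\[.5ex]
\rho\,\pa_tu+\rho\,(u\cdot\nabla)u+\nabla\Pi=0\\[.5ex]
\dv u=0,
\end{array}\right.
\qquad\qquad (\rho,u)_{|t=0}=(\rho_0,u_0).
\end{equation}
We consider solutions whose density is Lipschitz and far from vacuum, and whose vorticity $\om=\curl u$ is only controlled in Lebesgue spaces. Fanelli \cite{F-Yud} proved a conditional existence theorem and a uniqueness theorem for them. Our purpose is to obtain these results by simpler means.

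\subsection{The homogeneous Euler equations}

When $\rho$ is constant, Yudovich \cite{Y} showed that bounded vorticity gives a unique global solution. His uniqueness proof is an $L^2$ estimate, closed by the sharp Calder\'on--Zygmund inequality $\|\nabla u\|_{L^q}\le Cq\|\om\|_{L^q}$ as $q\to\infty$. Lagrangian proofs are also available \cite{MP,CS,DL}, and Crippa and Stefani \cite{CS} stress that they require no singular integrals. These proofs use the conservation of $\om$ along trajectories. More recently, Armegioiu \cite{A} has combined mollification with the relative energy to prove uniqueness on the torus under an Osgood condition on velocity increments.

\subsection{The non-homogeneous case}

For variable density, $\om$ is no longer conserved, since
\begin{equation}\label{eq:vort}
\pa_t\om+u\cdot\nabla\om-\rho^{-2}\,\nabla^\perp\rho\cdot\nabla\Pi=0 .
\end{equation}
In \cite{F-geo}, Fanelli worked instead with $X=\nabla^\perp\rho$ and $\eta=\curl(\rho u)$. Their equations contain no pressure and are driven by the directional derivative $\pa_Xu=(X\cdot\nabla)u$. In \cite{F-Yud} he proved that smooth solutions with $\pa_Xu$ uniformly bounded in $L^1_T(L^\infty)$ converge, along a subsequence, to a Yudovich-type solution. He also proved that there is at most one such solution with bounded vorticity and $\pa_Xu\in L^1_T(L^\infty)$.

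We know of no other proof of these results. In \cite{F-Yud}, the velocity is estimated through the Helmholtz decomposition of $\rho u$, Calder\'on--Zygmund theory and Sobolev embeddings, and the pressure through an elliptic bootstrap. For uniqueness, the estimates are established a second time for rough solutions, using transport by a log-Lipschitz field. Yudovich's method is then applied, with the sharp growth of the Calder\'on--Zygmund and Sobolev constants and a comparison principle for a non-Lipschitz differential inequality.

\subsection{Overview of the proof}

None of the steps just listed is needed here. We rely on three observations.

First, every plane vector field satisfies
\[
v=\vphi_r*v+K_r*\dv v+K_r^\perp*\curl v,
\]
where $\vphi_r$ is a mollifier and $\|K_r\|_{L^1}\le r$. The density gradient only contributes terms of order zero to the curl of $u$ and of $\nabla\Pi/\rho$. They are absorbed by choosing $r$ small.

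Second, no $L^q$ bound on $\nabla u$ is necessary. The convective term is controlled in $L^2$ by the identity $\int|u|^2|\nabla u|^2=\int|u|^2\om^2$.

Third, a solution with bounded vorticity, mollified at scale $\eps$, has Lipschitz constant $O(|\log\eps|)$ and solves the velocity equation up to an error $O(\eps|\log\eps|^2)$ in $L^2$. The usual energy estimate for Lipschitz solutions amplifies this error only by $e^{Ct|\log\eps|}=\eps^{-Ct}$, and uniqueness follows.

Several ingredients are borrowed. The use of $X$ and $\eta$, the compactness scheme and the weighted $L^2$ distance between solutions are as in \cite{F-geo,F-Yud}. The formula above is a smooth form of the Cauchy--Pompeiu formula; the same truncation of the Biot--Savart kernel appears in Serfati's work \cite{Se}. The integral identity comes from a classical null Lagrangian. Expressing the pressure through squared velocity increments is an idea of Silvestre \cite{Si} and Constantin \cite{C}. Our commutator is of the type introduced by Constantin, E and Titi \cite{CET}, which Ghoshal and Jana \cite{GJ} applied to uniqueness for \eqref{eq:E} under a one-sided Lipschitz condition. Smoothing a log-Lipschitz coefficient at the cost of a factor $\eps^{-Ct}$ goes back to Colombini, De Giorgi and Spagnolo \cite{CDS}.

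\subsection*{Organisation of the paper}

The results are stated in Section \ref{s:results}. Section \ref{s:bounds} contains the mean value formula and the uniform bounds, and Section \ref{s:conv} the passage to the limit. Uniqueness is proved in Section \ref{s:uniq}, which uses nothing from Sections \ref{s:bounds} and \ref{s:conv} except Lemma \ref{l:mv}.

\subsection*{Notation}

We set $v^\perp=(-v^2,v^1)$, $\nabla^\perp=(-\pa_2,\pa_1)$ and $\curl v=\pa_1v^2-\pa_2v^1$. The norm of $L^q=L^q(\R^2)$ is $\|\cdot\|_q$, and $L^r_T(B)$ stands for $L^r([0,T];B)$. Convolutions act on the space variable, and $A\lesssim B$ means $A\le CB$. Increments are written
\[
\delta_yf(x)=f(x-y)-f(x).
\]
A bounded function $f$ belongs to the Zygmund space $\mathcal Z$ if $\|\delta_yf+\delta_{-y}f\|_\infty\lesssim|y|$ for $|y|<1$. It belongs to the log-Lipschitz space $LL$ if $\|\delta_yf\|_\infty\lesssim|y|\log(1+1/|y|)$ for $0<|y|<1$.

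We use two consequences of Plancherel's theorem. Divergence-free fields and gradients are orthogonal in $L^2$. Moreover, for $v\in L^2$,
\begin{equation}\label{eq:planch}
\|\nabla v\|_2^2=\|\dv v\|_2^2+\|\curl v\|_2^2 .
\end{equation}

\section{Assumptions and main results}\label{s:results}

\subsection{The initial datum}

Fix $p_0\in\,]2,4]$. As in \cite{F-Yud}, we assume:
\begin{itemize}
\item[\bf(A1)] $0<\rho_*\le\rho_0\le\rho^*$ and $\nabla\rho_0\in L^\infty$;
\item[\bf(A2)] $u_0\in L^2$ and $\dv u_0=0$;
\item[\bf(A3)] $\om_0=\curl u_0\in L^{p_0}$.
\end{itemize}

\subsection{Solutions and approximations}

\begin{defin}\label{d:sol}
A \emph{Yudovich-type solution} on $[0,T]$ is a triplet $(\rho,u,\nabla\Pi)$ with
\[
\begin{gathered}
\rho_*\le\rho\le\rho^*,\qquad \nabla\rho\in L^\infty_T(L^\infty),\qquad u\in L^\infty_T(L^2\cap L^\infty),\\
\om\in L^\infty_T(L^{p_0}),\qquad \nabla\Pi\in L^\infty_T(L^2),
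\end{gathered}
\]
which satisfies weakly, with initial datum $(\rho_0,u_0)$, the conservative form of \eqref{eq:E}:
\begin{equation}\label{eq:cons}
\pa_t\rho+\dv(\rho u)=0,\qquad \pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla\Pi=0,\qquad \dv u=0 .
\end{equation}
\end{defin}

For such a solution $\pa_t\rho=-u\cdot\nabla\rho$ is bounded, so $a=1/\rho$ is Lipschitz in $(t,x)$. We may therefore multiply the test functions in the momentum equation by $a$. This gives
\begin{equation}\label{eq:a-u}
\pa_ta+u\cdot\nabla a=0,\qquad\qquad \pa_tu+\dv(u\otimes u)+a\nabla\Pi=0 .
\end{equation}
Applying \eqref{eq:planch} to $u$ times a cut-off function shows that $\nabla u\in L^\infty_T(L^2_{\rm loc})$. Hence \eqref{eq:E} also holds almost everywhere.

\begin{defin}\label{d:approx}
An \emph{approximating sequence} is a sequence of smooth solutions $(\rho_n,u_n,\nabla\Pi_n)$ of \eqref{eq:E} on $[0,T[\,\times\R^2$ whose initial data satisfy:
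\begin{enumerate}[(i)]
\item $\rho_*-o(1)\le\rho_{0,n}\le\rho^*+o(1)$, and $\nabla\rho_{0,n}$ is bounded in $L^\infty$;
\item $\rho_{0,n}\to\rho_0$ locally uniformly, and $u_{0,n}\to u_0$ in $L^2$;
\item $\curl u_{0,n}$ is bounded in $L^{p_0}$, and also in $L^\infty$ in the setting of Theorem \ref{th:bounded}.
\end{enumerate}
Here \emph{smooth} means that, for each $n$ and on compact subintervals of $[0,T[\,$, the functions $\rho_n$, $u_n$, $\nabla\Pi_n$ and their space derivatives are bounded, and $u_n$, $\nabla\Pi_n$ are bounded in $L^2$.
\end{defin}

This covers the sequences of \cite{F-Yud}, which are obtained by applying the local theory of \cite{D,DF} to regularised data in the sense of \cite[Definition 2.2]{F-Yud}.

\subsection{Statement of the results}

The next three statements contain Theorems 2.3, 2.8 and 2.9 of \cite{F-Yud}, respectively. In all of them, {\bf(A1)}--{\bf(A3)} hold and $0<T<\infty$.

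\begin{thm}\label{th:exist}
Let $(\rho_n,u_n,\nabla\Pi_n)$ be an approximating sequence, set $X_n=\nabla^\perp\rho_n$, and suppose that
\begin{equation}\label{eq:M}
M:=\sup_n\int_0^T\|\pa_{X_n}u_n\|_\infty\dd t<\infty .
\end{equation}
Then a subsequence converges to a Yudovich-type solution $(\rho,u,\nabla\Pi)$, which also satisfies \eqref{eq:vort} weakly. The convergence of $(\rho_n,u_n)$ is locally uniform, and that of $(\nabla\rho_n,u_n,\om_n,\nabla\Pi_n)$ is weak-$*$ in the spaces of Definition \ref{d:sol}.
\end{thm}

\begin{thm}\label{th:bounded}
If moreover $\om_0\in L^\infty$, this solution satisfies
\begin{equation}\label{eq:bdd}
\om\in L^\infty_T(L^\infty)\qquad\mbox{and}\qquad\nabla\Pi\in L^\infty_T(L^\infty).
\end{equation}
Its velocity belongs to $L^\infty_T(\mathcal Z)$ and to $L^\infty_T(LL)$, and has a unique flow.
\end{thm}

\begin{thm}\label{th:unique}
The datum $(\rho_0,u_0)$ has at most one Yudovich-type solution on $[0,T]$ satisfying \eqref{eq:bdd}.
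\end{thm}

\begin{rmk}
The uniqueness theorem of \cite{F-Yud} also assumes $\pa_Xu\in L^1_T(L^\infty)$. There, this assumption serves to estimate norms which are already finite in the class considered. Since Theorem \ref{th:unique} does without it, the whole sequence converges in Theorem \ref{th:bounded}. As in \cite{F-Yud}, existence remains conditional on \eqref{eq:M}.
\end{rmk}

\section{Uniform bounds}\label{s:bounds}

\subsection{A mean value formula}

Fix a smooth, radial, non-increasing function $\chi$, supported in the unit ball and equal to $1$ near the origin. For $0<r\le1$, set
\[
K_r(y)=\chi\Big(\frac yr\Big)\,\frac{y}{2\pi|y|^2},\qquad
\vphi(y)=-\frac{y\cdot\nabla\chi(y)}{2\pi|y|^2},\qquad
\vphi_r(y)=\frac1{r^2}\,\vphi\Big(\frac yr\Big).
\]
The function $\vphi$ is smooth and non-negative, with integral $1$. Both $\vphi_r$ and $K_r$ vanish for $|y|\ge r$, and $|\nabla^kK_r(y)|\le C_k|y|^{-1-k}$.

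\begin{lemma}\label{l:mv}
Every locally integrable vector field $v$ on $\R^2$ satisfies
\begin{equation}\label{eq:mv}
v=\vphi_r*v+K_r*\dv v+K_r^\perp*\curl v .
\end{equation}
Let $u\in L^2$ be divergence-free, with $\om=\curl u\in L^q$ for some $2<q\le\infty$. Then
\begin{equation}\label{eq:u-om}
\|u\|_q\le C_r\|u\|_2+r\|\om\|_q,\qquad\qquad
\|u-\vphi_r*u\|_\infty\le C_q\,r^{1-2/q}\|\om\|_q .
\end{equation}
Moreover, for $|y|\le\eps\le1/3$, and with constants depending only on $\|u\|_2+\|\om\|_q$,
\begin{gather}
\|\delta_yu\|_q+\|u-\vphi_\eps*u\|_q+\eps\|\nabla\vphi_\eps*u\|_q\lesssim\eps|\log\eps|,\label{eq:LL}\\
\|\delta_yu+\delta_{-y}u\|_q\lesssim\eps.\label{eq:Z}
\end{gather}
\end{lemma}

\begin{proof}
We have $K_r=\nabla G$, with $G$ radial, integrable and compactly supported, and $\Delta G+\vphi_r$ is the Dirac mass at the origin. Convolving the identity $\Delta v=\nabla\dv v+\nabla^\perp\curl v$ with $G$ gives \eqref{eq:mv}. Young's inequality then gives \eqref{eq:u-om}, because $\|K_r\|_1\le r$ and $\|K_r\|_{q'}\le C_q\,r^{1-2/q}$.

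Next, write $u=\vphi*u+K_1^\perp*\om$. The increments of $\vphi*u$ are $O(\eps)$ in $L^q$, since $\|\nabla\vphi*u\|_q\lesssim\|u\|_2$. For the kernel, we split the integrals at $|z|=2\eps$ and use Taylor's formula in the outer region:
\[
\|\delta_yK_1\|_1\lesssim\eps+\eps\int_{2\eps<|z|<2}\frac{\dd z}{|z|^2}\lesssim\eps|\log\eps|,\qquad
\|\delta_yK_1+\delta_{-y}K_1\|_1\lesssim\eps+\eps^2\int_{|z|>2\eps}\frac{\dd z}{|z|^3}\lesssim\eps .
\]
This proves \eqref{eq:Z} and the bound on $\delta_yu$. The other two terms in \eqref{eq:LL} are the norms of $\int\vphi_\eps(y)\,\delta_yu\dd y$ and $\eps\int\nabla\vphi_\eps(y)\otimes\delta_yu\dd y$, so they obey the same bound.
\end{proof}

\subsection{The density, the velocity and the vorticity}

In the rest of this section, $(\rho,u,\nabla\Pi)$ is a term of the sequence in Theorem \ref{th:exist}. We omit the index $n$, which we take so large that $\rho_*/2\le\rho(0)\le2\rho^*$. All constants are independent of $n$ and of $t\in[0,T[\,$.

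The bounds on $\rho(0)$ are preserved by transport, and $\int\rho|u|^2$ is conserved, so $\|u\|_2\lesssim1$. Following \cite{F-geo}, set $X=\nabla^\perp\rho$ and $\eta=\curl(\rho u)=\rho\,\om+X\cdot u$. Then
\begin{equation}\label{eq:X-eta}
(\pa_t+u\cdot\nabla)X=\pa_Xu,\qquad\qquad(\pa_t+u\cdot\nabla)\eta=u\cdot\pa_Xu .
\end{equation}
The first identity is $\nabla^\perp$ of the mass equation. The second is the curl of the momentum equation, written as
\[
\pa_t(\rho u)+\eta\,u^\perp+\nabla\big(\Pi+\rho|u|^2\big)=\tfrac12\,\rho\,\nabla|u|^2 .
\]

By \eqref{eq:X-eta}, $\|\nabla\rho\|_\infty\le\|\nabla\rho(0)\|_\infty+M\lesssim1$. Hence $|\om|\le A(|\eta|+|u|)$ for some constant $A\ge1$. Let $q=p_0$; in the setting of Theorem \ref{th:bounded}, we also allow $q=\infty$. By \eqref{eq:u-om} at time $0$ we have $\|\eta(0)\|_q\lesssim1$, and so
\begin{equation}\label{eq:eta}
\|\eta(t)\|_q\le C+\int_0^t\|\pa_Xu\|_\infty\,\|u\|_q\dd\tau .
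\end{equation}
These norms are finite, since the solution is smooth. Taking $r=1/(2A)$ in \eqref{eq:u-om} gives
\[
\|u\|_q\le C+\tfrac12\|\eta\|_q+\tfrac12\|u\|_q,\qquad\mbox{that is,}\qquad\|u\|_q\le2C+\|\eta\|_q .
\]
We insert this in \eqref{eq:eta} and apply Gr\"onwall's lemma with \eqref{eq:M}. This bounds $\eta$, $u$ and $\om$ in $L^q$. Together with the second inequality in \eqref{eq:u-om} for $r=1$, we obtain
\begin{equation}\label{eq:unif1}
\|\nabla\rho\|_\infty+\|u\|_2+\|u\|_\infty+\|\om\|_q\lesssim1 .
\end{equation}

\subsection{The pressure gradient}

Since $\dv u=0$, we have $|\nabla u|^2=\om^2-2\det\nabla u$. Also,
\[
3\,|u|^2\det\nabla u=\curl\big((u^1)^3\,\nabla u^2-(u^2)^3\,\nabla u^1\big).
\]
The field on the right and its curl are integrable, because $u\in L^2$ and $u$, $\nabla u$ are bounded. So this curl has integral zero, and
\[
\|(u\cdot\nabla)u\|_2^2\le\int|u|^2|\nabla u|^2\dd x=\int|u|^2\om^2\dd x\le\|u\|_{2p_0/(p_0-2)}^2\,\|\om\|_{p_0}^2\lesssim1 .
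\]
The field $\pa_tu=-(u\cdot\nabla)u-\nabla\Pi/\rho$ is divergence-free, hence orthogonal to $\nabla\Pi$. Thus $\int|\nabla\Pi|^2/\rho\le\|(u\cdot\nabla)u\|_2\|\nabla\Pi\|_2$, which yields
\begin{equation}\label{eq:unif2}
\|\nabla\Pi\|_2+\|\pa_tu\|_2\lesssim1 .
\end{equation}

\subsection{The pressure gradient for bounded vorticities}

In the setting of Theorem \ref{th:bounded}, we apply \eqref{eq:mv} to $f=\nabla\Pi/\rho$. On the one hand, $\curl f=-X\cdot f/\rho$, so $|\curl f|\lesssim|f|$. On the other hand, $\dv f=-\sum_{i,j}\pa_iu^j\pa_ju^i$. For fixed $x$, the field $y\mapsto\delta_yu(x)$ is divergence-free, and therefore
\[
(\dv f)(x-y)=-\sum_{i,j}\pa_{y_i}\pa_{y_j}\big(\delta_yu^i(x)\,\delta_yu^j(x)\big).
\]
We integrate this against $K_r(y)$ and integrate by parts twice. There is no contribution from $y=0$, where the smooth product $\delta_yu^i\,\delta_yu^j$ vanishes to second order. For $r\le1/3$, estimate \eqref{eq:LL} with $q=\infty$ gives
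\[
\|K_r*\dv f\|_\infty\lesssim\int_{|y|<r}\frac{\|\delta_yu\|_\infty^2}{|y|^3}\dd y\lesssim\int_{|y|<1}\frac{\log^2|y|}{|y|}\dd y\lesssim1 .
\]
Hence $\|f\|_\infty\le C_r\|f\|_2+C+Cr\|f\|_\infty$, with $C$ independent of $r$. Choosing $r$ small and using \eqref{eq:unif2}, we get
\begin{equation}\label{eq:unif3}
\|\nabla\Pi\|_\infty\lesssim1 .
\end{equation}

\section{Proof of Theorems \ref{th:exist} and \ref{th:bounded}: convergence}\label{s:conv}

By \eqref{eq:unif1} and the mass equation, the $\rho_n$ are uniformly Lipschitz in $(t,x)$. By \eqref{eq:unif1} and \eqref{eq:unif2}, so are the $\vphi_r*u_n$ for each fixed $r$. Since $|u_n-\vphi_r*u_n|\lesssim r^{1-2/p_0}$ by \eqref{eq:u-om}, the bounded sequence $(\rho_n,u_n)$ is uniformly equicontinuous; in particular, it extends to $t=T$.

The Ascoli--Arzel\`a and Banach--Alaoglu theorems now give a subsequence converging as stated in Theorem \ref{th:exist}, to a limit with the bounds of Definition \ref{d:sol}. The limit of $\nabla\Pi_n$ is curl-free, hence a gradient.

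Consider the weak formulations, with initial data, of \eqref{eq:cons} and of
\[
\pa_t\om_n+\dv(\om_nu_n)+\curl(\nabla\Pi_n/\rho_n)=0 .
\]
In each product, all the factors converge locally uniformly, except at most one, which converges weakly. So we may pass to the limit. Finally, $\curl(\nabla\Pi/\rho)=-\rho^{-2}\nabla^\perp\rho\cdot\nabla\Pi$, as one sees by mollifying $\Pi$. This gives \eqref{eq:vort} and proves Theorem \ref{th:exist}.

In the setting of Theorem \ref{th:bounded}, the bounds \eqref{eq:unif1} with $q=\infty$ and \eqref{eq:unif3} pass to the limit and give \eqref{eq:bdd}. Then \eqref{eq:LL} and \eqref{eq:Z}, with $q=\infty$ and $\eps=|y|$, show that $u\in L^\infty_T(LL\cap\mathcal Z)$; for $|y|>1/3$ it is enough that $u$ is bounded. A bounded log-Lipschitz field has a unique flow, by Osgood's criterion for ordinary differential equations. \qed

\section{Proof of Theorem \ref{th:unique}: uniqueness}\label{s:uniq}

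Let $(\rho_j,u_j,\nabla\Pi_j)$, $j=1,2$, be two Yudovich-type solutions with the same datum, both satisfying \eqref{eq:bdd}. Fix $0<\eps\le1/3$ and set
\[
L=|\log\eps|\ge1,\qquad a_j=1/\rho_j,\qquad v_j=\vphi_\eps*u_j,\qquad\nabla P_j=\vphi_\eps*\nabla\Pi_j .
\]
Constants depend only on $T$, $\rho_*$, $\rho^*$ and the norms in Definition \ref{d:sol} and \eqref{eq:bdd}. As $\om_j\in L^\infty_T(L^{p_0}\cap L^\infty)$, estimate \eqref{eq:LL} applies to $u_j$ with $q=4$ and with $q=\infty$.

\subsection{The mollified equations}

Omit the index $j$ for a moment, and convolve the second equation of \eqref{eq:a-u} with $\vphi_\eps$. We find that $v$ is Lipschitz in $(t,x)$, that $v(0)=\vphi_\eps*u_0$, and that
\begin{equation}\label{eq:v}
\pa_tv+(u\cdot\nabla)v+a\nabla P=R,
\end{equation}
where
\[
R(x)=-\int\big(\nabla\vphi_\eps(y)\cdot\delta_yu(x)\big)\,u(x-y)\dd y-\int\vphi_\eps(y)\,\delta_ya(x)\,\nabla\Pi(x-y)\dd y .
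\]
In the first integral we may replace $u(x-y)$ by $\delta_yu(x)$, because $\int\nabla\vphi_\eps(y)\cdot\delta_yu\dd y=\dv v=0$. Hence, by \eqref{eq:LL},
\[
\|R\|_2\lesssim\frac1\eps\,\sup_{|y|\le\eps}\|\delta_yu\|_4^2+\eps\,\|\nabla a\|_\infty\|\nabla\Pi\|_2\lesssim\eps L^2 .
\]

Now set $U=u_1-u_2$, $w=v_1-v_2$, $\sigma=a_1-a_2$ and $D_t=\pa_t+u_1\cdot\nabla$. Taking differences in \eqref{eq:a-u} and \eqref{eq:v} gives, almost everywhere,
\begin{equation}\label{eq:diff}
D_t\sigma=-U\cdot\nabla a_2,\qquad\quad
D_tw+a_1\nabla(P_1-P_2)=-(w\cdot\nabla)v_2-\sigma\nabla P_2+F,
\end{equation}
with $F=R_1-R_2-\big((U-w)\cdot\nabla\big)v_2$. Both $\sigma$ and $w$ vanish at $t=0$, and both belong to $L^\infty_T(L^2)$. For $\sigma$, this holds because $\pa_ta_j=-u_j\cdot\nabla a_j\in L^\infty_T(L^2)$. By \eqref{eq:LL},
\begin{equation}\label{eq:errors}
\|\nabla v_2\|_\infty\lesssim L,\qquad\|U-w\|_\infty\lesssim\eps L,\qquad
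\|F\|_2\lesssim\eps L^2+\|U-w\|_4\|\nabla v_2\|_4\lesssim\eps L^2 .
\end{equation}

\subsection{The energy estimate}

We have a rate for $U-w$ in $L^\infty$ but not in $L^2$, so we subtract its effect from $|\sigma|$. By \eqref{eq:diff} and \eqref{eq:errors}, $|D_t\sigma|\le C_0(|w|+\eps L)$ for some constant $C_0$. The Lipschitz function
\[
s=\max\big\{|\sigma|-C_0\,\eps L\,t\,,\,0\big\}
\]
therefore satisfies $D_ts\le C_0|w|$ almost everywhere. Since $|\sigma|\le s+C_0T\eps L$ and $\nabla P_2$ is bounded in $L^2\cap L^\infty$, we also have
\begin{equation}\label{eq:sigma}
\|\sigma\nabla P_2\|_2\lesssim\|s\|_2+\eps L .
\end{equation}

Let $e=\rho_1|w|^2+s^2$ and $E(t)=\int e(t,x)\dd x$. The function $e$ is Lipschitz, belongs to $L^\infty_T(L^1)$ and vanishes at $t=0$. From $D_t\rho_1=0$, \eqref{eq:diff} and \eqref{eq:errors},
\[
\pa_te+\dv(e\,u_1)\le-2\,w\cdot\nabla(P_1-P_2)+C\,|w|\,\big(L|w|+|\sigma\nabla P_2|+|F|+s\big).
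\]
The right-hand side belongs to $L^\infty_T(L^1)$. We multiply by $\chi(x/N)$, integrate over $[0,t]\times\R^2$ and let $N\to\infty$. The flux term is $O(1/N)$, and the pressure term vanishes in the limit because $\dv w=0$. Using \eqref{eq:errors}, \eqref{eq:sigma} and $\eps^2L^4\lesssim\eps$, we obtain
\[
E(t)\le C_1\,\eps+C_1L\int_0^tE(\tau)\dd\tau .
\]
Gr\"onwall's lemma gives
\[
E(t)\le C_1\,\eps^{1-C_1t}\qquad\mbox{for }t\in[0,T].
\]

As $\eps\to0$, we have $v_j\to u_j$ and $s\to|\sigma|$ uniformly. So the $u_j$ are continuous in $(t,x)$, and Fatou's lemma gives $U=0$ and $\sigma=0$ on $[0,T_1]$, where $T_1=\min\{T,1/(2C_1)\}$. The same argument, with the same constant $C_1$, applies from time $T_1$ on. After finitely many steps, $(\rho_1,u_1)=(\rho_2,u_2)$ on $[0,T]$. Equation \eqref{eq:a-u} then gives $\nabla\Pi_1=\nabla\Pi_2$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{A} V. Armegioiu: \emph{A converse to the relative energy inequality for incompressible Euler flows}. arXiv:2612.45491.

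\bibitem{CDS} F. Colombini, E. De Giorgi, S. Spagnolo: \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 6} (1979), 511--559.

\bibitem{C} P. Constantin: \emph{Local formulas for the hydrodynamic pressure and applications}. arXiv:1309.5789.

\bibitem{CET} P. Constantin, W. E, E. S. Titi: \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}. Comm. Math. Phys. {\bf 165} (1994), 207--209.

\bibitem{CS} G. Crippa, G. Stefani: \emph{An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces}. Calc. Var. Partial Differential Equations {\bf 63} (2024), no. 168.

\bibitem{D} R. Danchin: \emph{On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework}. J. Differential Equations {\bf 248} (2010), 2130--2170.

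\bibitem{DF} R. Danchin, F. Fanelli: \emph{The well-posedness issue for the density-dependent Euler equations in endpoint Besov spaces}. J. Math. Pures Appl. {\bf 96} (2011), 253--278.

\bibitem{DL} T. D. Drivas, J. La: \emph{Lagrangian aspects of Yudovich theory for 2D Euler}. arXiv:2509.21121.

\bibitem{F-geo} F. Fanelli: \emph{Geometric blow-up criteria for the non-homogeneous incompressible Euler equations in 2-D}. arXiv:2502.10024.

\bibitem{F-Yud} F. Fanelli: \emph{Yudovich theory under geometric regularity for density-dependent incompressible fluids}. arXiv:2506.23365.

\bibitem{GJ} S. S. Ghoshal, A. Jana: \emph{A sufficient condition for uniqueness of weak solutions of the incompressible Euler system}. arXiv:1906.05252.

\bibitem{MP} C. Marchioro, M. Pulvirenti: \emph{Mathematical theory of incompressible nonviscous fluids}. Springer, New York, 1994.

\bibitem{Se} P. Serfati: \emph{Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler}. C. R. Acad. Sci. Paris S\'er. I Math. {\bf 320} (1995), 555--558.

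\bibitem{Si} L. Silvestre: \emph{A non obvious estimate for the pressure}. Unpublished note.

\bibitem{Y} V. I. Yudovich: \emph{Non-stationary flows of an ideal incompressible fluid}. Zh. Vychisl. Mat. i Mat. Fiz. {\bf 3} (1963), 1032--1066.

\end{thebibliography}
}

\end{document}
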